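\documentclass[american,letterpaper,12pt]{article}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\head}[1]{\vskip0.5cm\noindent{\it - #1}\vskip0.3cm}

\title{The cost of reversing the arrow of time on the execution of a gate by a diamond quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been observed numerically that a two-spin diamond quantum computer which performs a CNOT transition towards the future also performs it towards the past [Morales et al., arXiv:2309.10099]. We prove this symmetry for any number of spins and all parameters. We then find how many forward runs are needed to produce the backward evolution exactly. For a generic $n$-spin device with an unknown Rabi frequency the minimum is $2^n-1$. If the phases of the pulse are also unknown, it lies between $4^n-1$ and $4^n+1$, even with indefinite causal order. For suitable pulse programs the Rabi frequency alone forces a circuit to use $4^n+1$ runs, as many as for a completely unknown unitary. These counts hold however small the uncertainty is. For long pulses, $N<2^n$ runs give a fidelity of at most $(N+1)/2^n$, and this bound is sharp.
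\end{abstract}

\newpage

Lesovik {\it et al.} \cite{lesovik} sent the state of a small IBM quantum computer back to its past by complex conjugation. Following this, Morales, \'Avila and Soberanes \cite{morales} asked what a reversed arrow of time does to a CNOT gate of the diamond quantum computer, a register of driven spins with Ising couplings \cite{lopez}. For one set of parameters they found numerically that $\ket{10}$ is carried to $\ket{11}$ both at a time $T$ and at $-T$, and they suggested retrocausality as an interpretation. Here we prove the general form of their observation and address its operational version: how many times must the device run forwards in order to run once backwards?

For a completely unknown unitary of dimension $d$ this question has been answered. Complex conjugation takes $d-1$ runs \cite{miyazaki}, and so does inversion with postselection \cite{quintino}. Deterministic exact inversion is possible \cite{yoshida,qura} and needs at least $d^2$ runs \cite{odake}. The minimum for circuits was recently shown to be $d^2+1$ for every $d\geq3$ \cite{chen,grinko}.

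Less is known for a physical Hamiltonian with few unknown parameters. Mo, Lin and Wang \cite{mo} reverse an Ising chain without longitudinal fields in a single run. Lai {\it et al.} \cite{lai} find the exact cost for commuting generators from the additive relations in their spectrum, and give polynomial upper bounds for several noncommuting models with symmetry. The $n$-qubit lower bounds $2^n-1$ and $4^n-1$ of Odake, Yoshida and Murao \cite{odake} concern families with exponentially many generators, namely all diagonal unitaries and all Pauli rotations. We show that a two-body spin Hamiltonian already forces these two numbers, with one and with $n+1$ unknown parameters respectively. The exact circuits we use are those of Refs.~\cite{miyazaki,quintino,chen,grinko}. The lower bounds for this device are, to our knowledge, new.

We first introduce the Hamiltonian and relate its future and past evolutions. Next we state the main theorem and prove two lemmas. The four parts of the theorem are then proved in turn, and we end with the conclusions.

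Let $n\geq2$, $d=2^n$ and $\hbar=1$, and let $X_j,Y_j,Z_j$ be the Pauli matrices of spin $j$. The Hamiltonian is
\begin{equation}\label{H}
H(t)=-\sum_jw_jZ_j-\sum_{j<k}J_{jk}Z_jZ_k+g\sum_j\bigl(e^{i\theta_j}S_j^-+e^{-i\theta_j}S_j^+\bigr).
\end{equation}
Here $w_j$ are the Larmor frequencies, $J_{jk}=J_{kj}$ are the couplings, $\Omega=2g$ is the Rabi frequency, $S^-=(S^+)^\dagger=\ket1\bra0$, and $\theta_j=\nu_jt+\varphi_j$. For $n=2$ and $\nu_j=w_j$ this gives Eq.~(4) of Ref.~\cite{morales}.

Put $D(\theta)=\exp(-\frac i2\sum_j\theta_jZ_j)$ and $h_j=w_j+\nu_j/2$. The substitution $\psi=D(\nu t+\varphi)\chi$ turns the Schr\"odinger equation into $i\dot\chi=K(g)\chi$, where
\begin{equation}\label{K}
K(g)=E+gV,\quad E=-\sum_jh_jZ_j-\sum_{j<k}J_{jk}Z_jZ_k,\quad V=\sum_jX_j .
\end{equation}
The propagator from $0$ to $t$ is therefore
\begin{equation}\label{U}
U(t)=D(\nu t)\,D(\varphi)e^{-itK(g)}D(\varphi)^\dagger .
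\end{equation}

\head{A CNOT gate in the two directions of time}

The matrix $K$ is real and $\overline{D(\theta)}=D(-\theta)$. Hence Eq.~(\ref{U}) gives
\begin{equation}\label{past}
U(-t)=D(2\varphi)\,\overline{U(t)}\,D(2\varphi)^\dagger=D(\nu t)^\dagger\,U(t)^{-1}D(\nu t).
\end{equation}
Since $D$ is diagonal, any two computational basis states satisfy
\begin{equation}\label{even}
|\bra yU(-t)\ket x|^2=|\bra yU(t)\ket x|^2 .
\end{equation}
Thus every truth table is executed with the same probabilities at $T$ and at $-T$, for all $n$ and all parameters. The observation of Ref.~\cite{morales} is the case $n=2$, $\ket x=\ket{10}$.

Equation (\ref{even}) does not express an influence on the past, because it assumes that the pulse was already acting before $t=0$. If the pulse is switched on at $t=0$, the future is unchanged while the earlier populations are constant.

Note also that one pulse never gives the whole CNOT truth table exactly. If it did, $e^{-iTK}$ would have the form $G_0\oplus G_1$ with respect to the control qubit, with $G_0$ diagonal and $G_1$ off-diagonal. It commutes with $K$, whose off-diagonal blocks are $g\one$, so $g(G_0-G_1)=0$. Then $g=0$ and no spin flips. We therefore study the reversal of the gate that the device actually executes. Appending a known gate changes none of the counts below, so that gate can be arranged to equal CNOT at the nominal parameters.

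\head{The number of forward runs needed to go backwards}

A run is one use of the device as a closed box, on a register of our choice. The frequencies $w_j,\nu_j$, the couplings and the duration $T$ are known. By Eq.~(\ref{past}), producing $U(-T)$ from runs of $U(T)$ is equivalent to inverting
\[
U_{g,\varphi}=D(\varphi)e^{-iTK(g)}D(\varphi)^\dagger .
\]

An $N$-run {\it protocol} is an operator $W(M_1,\dots,M_N):\mathbb C^d\to\mathbb C^d\otimes\mathcal M$ that is linear in each of the $d\times d$ matrices $M_k$. Here $\mathcal M$ is a finite-dimensional memory which includes all discarded systems. We write $W(M)=W(M,\dots,M)$. The protocol {\it reverses} $U$ if
\begin{equation}\label{rev}
W(U)U=\one\otimes\eta(U)\quad\hbox{for some nonzero }\eta(U)\in\mathcal M .
\end{equation}
The same protocol must work for all allowed values of the unknown parameters. We consider three classes, each contained in the next.
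\begin{itemize}
\item A {\it circuit} has $W=G_N(M_N\otimes\one)\cdots G_1(M_1\otimes\one)G_0$ with fixed isometries $G_k$.
\item A {\it deterministic process} gives an isometry whenever each slot is filled with a unitary, which may also act on an ancilla of its own. This class covers all processes with indefinite causal order \cite{ocb,switch}.
\item A {\it postselected protocol} is any $W$ as above, regarded as the accepted branch of an experiment. This class covers postselected closed timelike curves \cite{lloyd}, a standard model of signalling to the past.
\end{itemize}

The eigenvalues $\lambda_x(g)$ and orthonormal eigenvectors $v_x(g)$ of $K(g)$ can be chosen analytic for all real $g$ \cite[Ch.~II, \S6]{kato}. Let $P_x(g)=\ket{v_x}\bra{v_x}$, and let $\Gamma=\{0,2\pi/3,4\pi/3\}^n$. We call the device {\it generic} if two conditions hold.
\begin{itemize}
\item[(G1)] If $\sum_xm_x\lambda_x(g)$ is independent of $g$ and the $m_x$ are integers, then all the $m_x$ are equal.
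\item[(G2)] For some real $g_*$, the matrices $D(\varphi)K(g_*)^pD(\varphi)^\dagger$ with $\varphi\in\Gamma$ and $0\leq p<d$ span all $d\times d$ matrices.
\end{itemize}

\noindent{\bf Lemma 1.} {\it (i) Suppose that
\begin{equation}\label{C}
\sum_{j<k}\pm J_{jk}\neq0\quad\hbox{for every $k\geq2$ and every choice of signs.}
\end{equation}
Then the device is generic for almost every $h\in\mathbb R^n$.

(ii) For $n=2$ and $J=J_{12}$, the device is generic whenever $Jh_1h_2\neq0$ and $|h_1\pm h_2|\notin\{0,2|J|\}$.}

\vskip0.2cm

Condition (\ref{C}) holds for every open chain with nonzero nearest-neighbor couplings, uniform or not. The values of Ref.~\cite{morales} give $h_1=0.3$, $h_2=0.00225$ and $J=0.0015$, which satisfy (ii). Some hypothesis is needed: without couplings, conjugation by $Y^{\otimes n}$ changes the sign of $K$, and one run suffices when $\varphi$ is known.

\vskip0.2cm

\noindent{\bf Theorem.} {\it Let the device be generic, and let $g$ be known only to lie in a nonempty bounded open interval $I$.

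(a) Let $T>0$ and let $\varphi$ be known. The minimum number of runs that reverses $U_{g,\varphi}$ is $2^n-1$ in each of the three classes.

(b) Let $T>0$ and let $\varphi$ be known only to lie in a nonempty open subset of $\mathbb R^n$. Every deterministic process needs at least $4^n-1$ runs, and a circuit with $4^n+1$ runs exists. With postselection the minimum is $2^n-1$.

(c) Let one run be a program of $L$ consecutive pulses with the same $g$, known durations $T_l$ and known phases $\varphi^{(l)}$. In the rotating frame it executes
\[
\prod_{l=1}^LD(\varphi^{(l)})e^{-iT_lK(g)}D(\varphi^{(l)})^\dagger .
\]
Suppose that every element of $\Gamma$ occurs among the $\varphi^{(l)}$. For almost all durations, a deterministic process that reverses this program reverses every $d\times d$ unitary. The minimum for circuits is then exactly $4^n+1$.

(d) In the setting of (a), let $N<2^n$. Let $F_N(I,T)$ be the supremum, over deterministic $N$-run processes, of the entanglement fidelity with $U_{g,\varphi}^{-1}$ averaged uniformly over $g\in I$. Then
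\[
\limsup_{T\to\infty}F_N(I,T)\leq\frac{N+1}{2^n}.
\]
A circuit attains this value in the limit in which $T\to\infty$ and then $I$ shrinks to a point.}

\vskip0.2cm

For the two-qubit device of Ref.~\cite{morales}, the minimum for circuits is $3$ in (a), between $15$ and $17$ in (b), and $17$ in (c). In (d), one, two and three runs give the fidelities $1/2$, $3/4$ and $1$.

\head{Spectrum of the diamond quantum computer}

We prove Lemma 1, beginning with (G1) in part (i). The idea is that the tunneling between two spin configurations produces a pole in the perturbation series. This pole can cancel only if the two configurations have the same coefficient $m_x$.

Label the basis states by the eigenvalues $x\in\{\pm1\}^n$ of the $Z_j$, and call their energies $E_x$. Write $[r]=\{1,\dots,r\}$, and let $x^B$ be $x$ with the spins in $B$ flipped. Then
\begin{equation}\label{Delta}
\Delta_B(x):=E_x-E_{x^B}=-2\sum_{j\in B}h_jx_j-2\sum_{j\in B,\,k\notin B}J_{jk}x_jx_k
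\end{equation}
is an affine function of $h$. Let $\Pi_r(x)\subset\mathbb R^n$ be the hyperplane $\Delta_{[r]}(x)=0$. On it define the tunneling amplitude
\[
\tau_r(x)=\sum_\pi\ \prod_{s=1}^{r-1}\frac1{\Delta_{\{\pi_1,\dots,\pi_s\}}(x)},
\]
where $\pi$ runs over the orderings of $[r]$. No denominator vanishes identically on $\Pi_r(x)$, so $\tau_r(x)$ is a real rational function there. It involves only $h_1,\dots,h_r$. Below, a {\it typical} point is one outside a proper algebraic subset.

{\it Step 1: $\tau_r(x)$ is not identically zero.} We have $\tau_1=1$. Let $r\geq2$ and $\emptyset\neq B\subsetneq[r]$. By Eq.~(\ref{Delta}), $\Delta_B$ is constant on $\Pi_r\cap\Pi_{r-1}$ only for $B=[r-1]$ and $B=\{r\}$. The second constant is not zero, because by Eq.~(\ref{C})
\[
\Delta_{[r-1]}+\Delta_{\{r\}}-\Delta_{[r]}=-4x_r\sum_{j<r}J_{jr}x_j\neq0 .
\]
Let $h\in\Pi_r$ approach a typical point of $\Pi_r\cap\Pi_{r-1}$. Only the orderings that end in $r$ become singular, and $\Delta_{[r-1]}\tau_r\to\tau_{r-1}$. The intersection is obtained from $\Pi_{r-1}$ by fixing $h_r$, which does not occur in $\tau_{r-1}$. The claim follows by induction.

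{\it Step 2: the poles.} For typical $h\in\mathbb R^n$ the $E_x$ are distinct, and we label the eigenvalues so that $\lambda_x(0)=E_x$. The trace formula of perturbation theory \cite[Ch.~II, \S2]{kato} gives the coefficient of $g^p$ in $\sum_um_u\lambda_u(g)$, for $p\geq1$, as
\begin{equation}\label{R}
R_p(h)=\frac1p\sum_um_u\mathop{\rm Res}_{\zeta=E_u}\tr\bigl[\bigl(V(\zeta-E)^{-1}\bigr)^p\bigr].
\end{equation}
This is a rational function of $h$. The trace is a sum over the closed walks $u_1,\dots,u_p$ made of single spin flips, each with weight $\prod_s(\zeta-E_{u_s})^{-1}$.

Fix $x$ and $r$, and put $b_k=\sum_{j\leq r}J_{jk}x_j$ for $k>r$. By Eq.~(\ref{Delta}), the only degeneracies at a typical point of $\Pi_r(x)$ are the pairs $\{u,u^{[r]}\}$ with $u$ in
\[
\mathcal U=\Bigl\{u:\ u_j=x_j\hbox{ for }j\leq r,\quad\sum_{k>r}b_ku_k=\sum_{k>r}b_kx_k\Bigr\}.
\]
For these $u$ one has $\Delta_{[r]}(u)=\Delta_{[r]}(x)$ identically in $h$.

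A walk gives a singular term in Eq.~(\ref{R}) only if it visits both members of such a pair. For $p=2r$ it then consists of a shortest path from $u$ to $u^{[r]}$ and a shortest path back. It visits each member once, and its $2r$ starting points cancel the factor $1/p$. Taking the two simple residues and letting $h$ tend to a typical point of $\Pi_r(x)$, we obtain
\begin{equation}\label{pole}
\Delta_{[r]}(x)\,R_{2r}(h)\longrightarrow\sum_{u\in\mathcal U}\bigl(m_u-m_{u^{[r]}}\bigr)\tau_r(u)^2 .
\end{equation}

{\it Step 3: if all the $R_{2r}$ vanish identically, then $m$ is constant.} We show that $m$ is invariant under the flip of $[r]$, for $r=n,n-1,\dots,1$. For $r=n$ we have $\mathcal U=\{x\}$, so Eq.~(\ref{pole}) and Step 1 give $m_x=m_{x^{[n]}}$.

Let $r<n$ and assume the claim for all larger values. Then $m$ does not depend on the spins $r+2,\dots,n$. By Eq.~(\ref{C}), $b_{r+1}\neq0$. Without changing $m_x$ or $m_{x^{[r]}}$, we may choose $x_{r+2},\dots,x_n$ so that every nonzero $b_kx_k$ has the sign of $b_{r+1}x_{r+1}$. The sum $\sum_{k>r}b_kx_k$ is now extremal, so every $u\in\mathcal U$ has $u_{r+1}=x_{r+1}$. The right side of Eq.~(\ref{pole}) becomes
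\[
\bigl(m_x-m_{x^{[r]}}\bigr)\sum_{u\in\mathcal U}\tau_r(u)^2 .
\]
The last sum is positive at a typical point, which proves the claim. The flips of $[1],\dots,[n]$ generate all flips, so $m$ is constant.

It follows that each nonconstant integer vector $m$ violates (G1) only for $h$ in a null set. There are countably many such vectors, so (G1) holds almost everywhere.

{\it Condition (G2) in part (i).} First take all couplings to be zero. Then $K=\sum_jk_j$ with $k_j=-h_jZ_j+gX_j$. Choose $g$ and all $h_j$ nonzero and such that $K$ has a simple spectrum. Each product $\prod_{j\in B}k_j$ commutes with $K$, so it is a polynomial in $K$ of degree less than $d$. On one spin, $\one$ and the three rotated copies of $k_j$ span all $2\times2$ matrices. Their tensor products give (G2).

The spanning property means that a certain minor, which is a polynomial in $(h,J,g)$, is not zero. For any fixed $J$ it therefore holds at $(h,J/s,g)$ for large $s$, and by scaling at $(sh,J,sg)$. So the minor is a nonzero polynomial in $(h,g)$. For almost every $h$ it is a nonzero polynomial in $g$, as required.

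{\it Condition (G1) in part (ii).} Here $V=\ket e\bra o+\ket o\bra e$, with $\ket e=\ket{00}+\ket{11}$ and $\ket o=\ket{01}+\ket{10}$. This gives
\begin{gather*}
\det(\lambda-K)=q(\lambda)-4g^2(\lambda^2-J^2),\\
q(\lambda)=\bigl[(\lambda+J)^2-(h_1+h_2)^2\bigr]\bigl[(\lambda-J)^2-(h_1-h_2)^2\bigr].
\end{gather*}
The hypotheses imply $q(\pm J)\neq0$. Hence no eigenvalue is constant, and each one solves $f(\lambda)=4g^2$, where $f(\lambda)=q(\lambda)/(\lambda^2-J^2)$.

As $g\to\infty$, two eigenvalues grow like $\pm2g$ and the other two, $\lambda_\pm$, tend to $\pm J$. In a constant combination the two growing eigenvalues must have equal coefficients, and they can be removed by using $\tr K=0$. If the $m_x$ are not all equal, what remains is a relation $\lambda_-=\alpha\lambda_++\beta$ with $\alpha\neq0$. Then $f(\alpha\lambda+\beta)=f(\lambda)$ identically. This affine map permutes the two finite poles of $f$ and sends $J$ to $-J$, so it is $\lambda\mapsto-\lambda$. But $f$ is not even, since the linear coefficient of $q$ is $8Jh_1h_2\neq0$.

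{\it Condition (G2) in part (ii).} Put $(a,b,c)=-(h_1,h_2,J)$ and take $g\neq0$. Up to a multiple of $\one$,
\[
\tfrac12K^2=bcZ_1+acZ_2+abZ_1Z_2+agZ_1X_2+bgX_1Z_2+g^2X_1X_2 .
\]
Conjugation by $D(\varphi)$ multiplies $S_j^\mp$ by $e^{\pm i\varphi_j}$, and a Fourier sum over $\Gamma$ separates the resulting components. From $K$ and $K^2$ we obtain $S_j^\pm$, $S_1^\pm Z_2$, $Z_1S_2^\pm$ and the four products $S_1^\pm S_2^\pm$. These span all off-diagonal matrices.

We also obtain $\one$ and the diagonal parts of $K$, $K^2$ and $K^3$. In the basis $Z_1,Z_2,Z_1Z_2$, the latter reduce by row operations to
\[
(a,b,c),\qquad(bc,ac,ab),\qquad(a^3,b^3,c^3+cg^2).
\]
The coefficient of $g^2$ in their determinant is $c^2(a^2-b^2)\neq0$. This completes the proof of Lemma 1.

\head{Consequences of an unknown Rabi frequency}

The matrices $e^{-iTK(g)}$ with $g\in I$ form only a short curve. The next lemma shows that a polynomial identity on this curve extends to a much larger set. Let $\mathcal P(g)$ be the complex span of the $P_x(g)$. It contains every function of $K(g)$.

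\vskip0.2cm

\noindent{\bf Lemma 2.} {\it Assume (G1). The following holds for every $T_1>0$ if $L=1$, and for almost all $(T_1,\dots,T_L)$ in general. Let $Q$ be any polynomial in the entries of $L$ matrices, homogeneous in each matrix, such that
\[
Q\bigl(e^{-iT_1K(g)},\dots,e^{-iT_LK(g)}\bigr)=0\quad\hbox{for all }g\in I.
\]
Then $Q(M_1,\dots,M_L)=0$ for every real $g$ and all $M_1,\dots,M_L\in\mathcal P(g)$.}

\vskip0.2cm

To prove it, let $\mathbb F$ be the field generated over $\mathbb C$ by $g$ and the functions $\lambda_x(g)$. It is a finite extension of $\mathbb C(g)$ and is closed under differentiation. By (G1) the $\lambda_x$ are distinct functions, so the entries of $P_x=\prod_{y\neq x}(K-\lambda_y)/(\lambda_x-\lambda_y)$ belong to $\mathbb F$.

For $M_l=\sum_xz_{lx}P_x(g)$ we can thus write $Q=\sum_\beta c_\beta(g)z^\beta$, where each $c_\beta\in\mathbb F$ is analytic on the real line. The hypothesis says that on $I$
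\begin{equation}\label{exp}
\sum_\beta c_\beta e^{-i\mu_\beta}=0,\qquad\mu_\beta=\sum_{l,x}T_l\beta_{lx}\lambda_x .
\end{equation}
By homogeneity, $\sum_x\beta_{lx}$ depends only on $l$. So if $\beta\neq\beta'$, then by (G1) the function $\sum_x(\beta_{lx}-\beta'_{lx})\lambda_x$ is nonconstant for some $l$. Hence $\mu_\beta-\mu_{\beta'}$ is constant only when $(T_1,\dots,T_L)$ lies in a proper linear subspace determined by $\beta-\beta'$. We exclude these countably many subspaces. For $L=1$ this excludes only $T_1=0$.

It remains to use the classical independence of such exponentials (see \cite{ax} for a stronger statement), whose proof we recall. Suppose there is a nontrivial relation (\ref{exp}) over $\mathbb F$, and take one with the fewest terms. It has at least two. Divide by one term and differentiate. The result is a shorter relation, so all its coefficients vanish. This gives $dc/c=i\,d\mu$ for a nonzero $c\in\mathbb F$ and a nonconstant $\mu\in\mathbb F$. On the compact Riemann surface of $\mathbb F$ the function $\mu$ has a pole, where $d\mu$ has a pole of order at least two. The poles of $dc/c$ are simple, which is a contradiction. Thus every $c_\beta$ is zero, and Lemma 2 is proved.

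We shall apply the lemma to the entries of
\begin{equation}\label{Q}
Q_W(M)=W(M)M-\one\otimes\eta(M),\qquad\eta(M)=\frac1d\tr_1[W(M)M].
\end{equation}
Here $\tr_1$ is the trace over $\mathbb C^d$, which leaves a vector in $\mathcal M$. Both $Q_W$ and $\eta$ are homogeneous polynomials of degree $N+1$, and $Q_W(U)=0$ whenever $W$ reverses $U$.

\head{Reversal of a pulse with known phases}

For the upper bound in (a) we use the conjugation circuit of Miyazaki, Soeda and Murao \cite{miyazaki}. With $\epsilon$ the Levi-Civita symbol, define the isometry
\[
A\ket x=\frac1{\sqrt{(d-1)!}}\sum_{y_1,\dots,y_{d-1}}\epsilon_{xy_1\cdots y_{d-1}}\ket{y_1}\cdots\ket{y_{d-1}} .
\]
The cofactor formula gives $U^{\otimes(d-1)}A=(\det U)A\overline U$ for every unitary $U$. The output stays in the range of $A$, so the encoding can be undone with certainty. Our propagators have determinant one, and Eq.~(\ref{past}) yields
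\begin{equation}\label{circuit}
D(2\varphi)\,A^\dagger\,U(T)^{\otimes(d-1)}A\,D(2\varphi)^\dagger=U(-T).
\end{equation}
The same circuit maps $U_{g,\varphi}$ to its inverse. It uses no parameter other than $\varphi$, and it restores its ancillas.

For the lower bound, absorb $D(\varphi)$ into the protocol, so that $\varphi=0$. Let $W$ be a postselected protocol that reverses $e^{-iTK(g)}$ for all $g\in I$. Fix one $g\in I$ and put $M(z)=\sum_xz_xP_x(g)$. Lemma 2 gives $Q_W(M(z))=0$ for all $z\in\mathbb C^d$. Therefore, for every $x$,
\[
\eta(M(z))=z_x\,(\bra{v_x}\otimes\one)\,W(M(z))\ket{v_x}.
\]
The polynomial on the left is not zero, by Eq.~(\ref{rev}). It is divisible by each of the $d$ variables $z_x$, so its degree satisfies $N+1\geq d$. This last count is the degree argument of Refs.~\cite{quintino,lai}. Part (a) follows.

\head{Reversal of a pulse with unknown phases}

Let $W$ be a deterministic process as in (b). For each allowed $\varphi$, Lemma 2 gives $Q_W(D(\varphi)MD(\varphi)^\dagger)=0$ for all $M\in\mathcal P(g_*)$. This expression is analytic in $\varphi$, so it vanishes for every $\varphi$. In particular, $Q_W(\one+\varepsilon C)=0$ for all $\varepsilon$ and every matrix $C$ listed in (G2).

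We can now differentiate at the identity, as Ref.~\cite{odake} does for universal circuits. Define
\[
\Lambda_k(C)=W(\one)^\dagger\,W(\one,\dots,C,\dots,\one),
\]
with $C$ in slot $k$. Since $W(\one)=\one\otimes\eta(\one)$ is an isometry, $\Lambda_k(\one)=\one$. Take the term of order $\varepsilon$ in $Q_W(\one+\varepsilon C)=0$ and multiply it by $W(\one)^\dagger$. The result is
\begin{equation}\label{lin}
C+\sum_{k=1}^N\Lambda_k(C)=\ell(C)\one,
\end{equation}
where $\ell(C)=\langle\eta(\one),\partial_\varepsilon\eta(\one+\varepsilon C)|_{\varepsilon=0}\rangle$ is linear in $C$. By (G2), Eq.~(\ref{lin}) holds for every matrix $C$. The choice $C=\one$ gives $\ell(\one)=N+1$. Taking the trace Tr of both sides as linear maps on the $d^2$-dimensional space of matrices, we find
\begin{equation}\label{trace}
d^2+\sum_{k=1}^N{\rm Tr}\,\Lambda_k=N+1 .
\end{equation}

The real part of each term in the sum is nonnegative, and no causal order is needed to see this. Let $\ket\Phi=d^{-1/2}\sum_x\ket x\ket x$. Fill slot $k$ and its ancilla with the unitary $R=\one-2\ket\Phi\bra\Phi$, and the other slots with $\one$. This produces an isometry, so $\|(\Lambda_k\otimes{\rm id})(R)\|\leq1$. Hence
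\[
1\geq{\rm Re}\,\bra\Phi(\Lambda_k\otimes{\rm id})(R)\ket\Phi=1-\frac2{d^2}\,{\rm Re}\,{\rm Tr}\,\Lambda_k .
\]
Equation (\ref{trace}) now gives $N\geq d^2-1$. The upper bound $d^2+1$ is given by the universal circuit of Refs.~\cite{chen,grinko}.

With postselection, the lower bound $d-1$ follows from (a) by fixing $\varphi$. It is attained as in Ref.~\cite{quintino}. One prepares $(\overline U\otimes\one)\ket\Phi=(\one\otimes U^{-1})\ket\Phi$ with $d-1$ runs, and projects the input $\ket\psi$ and the first half of this pair onto $\ket\Phi$. The second half is left in $U^{-1}\ket\psi/d$. Part (b) follows.

Parts (a) and (b) also apply when all coefficients of the Hamiltonian are unknown, which is the setting of Refs.~\cite{mo,lai}. No genericity assumption is then needed.

\vskip0.2cm

\noindent{\bf Corollary.} {\it Take any connected graph on $n\geq2$ spins, and the evolutions generated by arbitrary real combinations of the $Z_j$, the $X_j$, and the $Z_jZ_k$ on its edges. The minimum number of runs for a circuit that reverses them is exactly $2^n-1$. If the $Y_j$ are also allowed, it lies between $4^n-1$ and $4^n+1$.}

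\vskip0.2cm

Indeed, number the vertices so that each one after the first has an earlier neighbor, and assign distinct powers of two to the edges. Then Eq.~(\ref{C}) holds, so the family contains a generic device and inherits its lower bounds. The upper bounds come from complex conjugation, since the first family has real Hamiltonians, and from the universal circuit.

\head{Reversal of a pulse program}

Let $W$ reverse the program in (c), and write $D_l=D(\varphi^{(l)})$. The polynomial $Q_W(\prod_lD_lM_lD_l^\dagger)$ is homogeneous in each $M_l$. For almost all durations, Lemma 2 shows that it vanishes whenever all the $M_l$ lie in $\mathcal P(g_*)$. The exceptional durations do not depend on $W$. Thus $Q_W$ vanishes on the image of the map
\[
(f_1,\dots,f_L)\longmapsto\prod_lD_l\,e^{if_l(K(g_*))}D_l^\dagger ,
\]
where the $f_l$ are real polynomials of degree less than $d$.

The differential of this map at zero is $i\sum_lD_lf_l(K(g_*))D_l^\dagger$. The matrices in (G2) are Hermitian, so their real span contains all Hermitian matrices, and the differential is onto the Lie algebra of ${\rm U}(d)$. The image therefore contains a neighborhood of $\one$ in ${\rm U}(d)$. By analyticity $Q_W$ vanishes on the whole connected group. Since $W(U)$ is an isometry, $\eta(U)\neq0$, so $W$ reverses every unitary.

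The minimum number of runs for a circuit with this property is $d^2+1$ when $d\geq3$ \cite[Theorem 1]{chen}, \cite[Theorem 1.1]{grinko}. Part (c) follows.

\head{Approximate reversal of a long pulse}

Again take $\varphi=0$. The entanglement fidelity of a deterministic process with $U^{-1}$ is $\|\eta(U)\|^2$, with $\eta$ as in Eq.~(\ref{Q}). For $M(z)=\sum_xz_xP_x(g)$, expand
\[
W(M(z))=\sum_{|\alpha|=N}z^\alpha W_\alpha(g),\qquad\eta(M(z))=\sum_{|\beta|=N+1}z^\beta\eta_\beta(g).
\]
If $e_x$ denotes a unit multi-index, then
\[
\eta_\beta=\frac1d\sum_{x:\,\beta_x>0}(\bra{v_x}\otimes\one)W_{\beta-e_x}\ket{v_x}.
\]
This sum has at most $N+1$ terms. Averaging $W^\dagger W=\one$ over the torus $|z_x|=1$ gives $\sum_\alpha W_\alpha^\dagger W_\alpha=\one$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{diag}
\sum_\beta\|\eta_\beta(g)\|^2\leq\frac{N+1}{d^2}\sum_{x,\alpha}\|W_\alpha v_x\|^2=\frac{N+1}d .
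\end{equation}

The mean fidelity is
\[
\frac1{|I|}\sum_{\beta,\beta'}\int_I\langle\eta_{\beta'}(g),\eta_\beta(g)\rangle\,e^{-iT\sum_x(\beta_x-\beta'_x)\lambda_x(g)}\,dg .
\]
For $\beta\neq\beta'$ the function in the exponent is analytic and, by (G1), nonconstant. Split $I$ into finitely many intervals on which it is monotone, and use it as the variable of integration. The Riemann--Lebesgue lemma shows that these terms tend to zero as $T\to\infty$.

The convergence is uniform over processes, so the process may depend on $T$. To see this, note that a polynomial which vanishes on ${\rm U}(d)$ is zero. The coefficients of $W(M)$ are therefore fixed linear combinations of its values at finitely many fixed unitaries, and these values have norm one. Each $\langle\eta_{\beta'}(g),\eta_\beta(g)\rangle$ is thus a combination of finitely many fixed continuous functions of $g$, with coefficients bounded in terms of $d$ and $N$. Equation (\ref{diag}) now gives the bound in (d).

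For sharpness we shorten the eigenspace routing of Ref.~\cite{lai} and superpose the possible routes. Use the eigenvectors at the point $g_0$ to which $I$ shrinks. For a set $S$ of $N$ labels, let $\ket{v_S}$ be the tensor product of the corresponding eigenvectors in a fixed order. Apply the isometry
\[
\ket{v_x}\longmapsto\binom{d-1}N^{-1/2}\ket{v_x}\sum_{S\not\ni x}\ket{v_S},
\]
run the device on the last $N$ registers, and relabel $\ket{v_x}\ket{v_S}$ as $\ket{v_x}\ket{S\cup\{x\}}$. At $g=g_0$ there is one nonzero $\eta_\beta$ for each set of $N+1$ labels, and
\[
\sum_\beta\|\eta_\beta(g_0)\|^2=\binom d{N+1}\binom{d-1}N^{-1}\frac{(N+1)^2}{d^2}=\frac{N+1}d .
\]
The sum $\sum_\beta\|\eta_\beta(g)\|^2$ is continuous in $g$, so its average over $I$ tends to this value. This completes the proof of the theorem.

\vskip0.5cm

In summary, the equal execution of a gate towards the future and towards the past is an exact symmetry of the diamond quantum computer, and it needs no retrocausality. With known phases, the ordinary circuit (\ref{circuit}) produces the past evolution from $2^n-1$ forward runs, and even a postselected closed timelike curve cannot save one of them. For long pulses the cost stays exponential at any fixed positive fidelity. With unknown phases such a curve would make a difference, since it needs $2^n-1$ runs where every deterministic process needs at least $4^n-1$. This last bound concerns exact reversal only: if the phase uncertainty is small enough, the circuit (\ref{circuit}) remains a good approximation. We have not decided which of the values $4^n-1$, $4^n$ and $4^n+1$ is the minimum in part (b).

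\end{document}
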